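\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for Bayesian Clock Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{clock auction}, a seller raises personal prices for $n$ bidders, and a bidder whose price exceeds her value leaves for good. In the end, the seller serves a set of remaining bidders that is feasible in a given downward-closed family. For independent values from known distributions, Feldman, Gkatzelis, Gravin and Schoepflin obtain an $\Omega(1/\log\log k)$-fraction of the optimal welfare, where $k$ is the number of maximal feasible sets. Can a clock auction always obtain a constant fraction?

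We show that it cannot, and we determine the optimal ratio. It is $\Theta(\log\log n/\log n)$ in terms of $n$, it is $\Theta(\log\log\log k/\log\log k)$ in terms of $k$, and it is $\Theta(\log\log\alpha/\log\alpha)$ for values in $[1,\alpha]$. The impossibility holds for IID bidders and arbitrary adaptive, randomized auctions. It extends to all individually rational, obviously strategyproof mechanisms in which losers make and receive no payments. The matching auction is deterministic and offers one price to each bidder. For finite supports, the same ratios are optimal for revenue.
\end{abstract}

\section{Introduction}

Clock auctions are among the most practical formats in market design. Each bidder faces a price that only rises, and her only decision is whether to stay. Staying as long as the price does not exceed her value is obviously dominant~\cite{Li17}, and winners never have to disclose their values~\cite{MS20}. The procurement version of the format was used in the United States to reallocate radio spectrum. There, as in many applications, a complicated constraint determines which sets of bidders can be accommodated together.

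The simplicity has a cost. To find out whether a bidder has a high value, the seller must ask for a high price. If the value turns out to be moderate, he has learned this but lost the bidder. Hence a search for the most valuable bidders can destroy the many less valuable ones that a good solution also needs.

How much welfare is lost in this way? Without randomness or prior information, the loss is essentially logarithmic in the number of bidders~\cite{DGR17,CGS22}. Feldman et al.~\cite{FGGS22} showed that either resource gives an $\Omega(1/\log\log k)$-approximation for every downward-closed constraint with $k$ maximal sets. This left open whether a constant ratio is possible. To our knowledge, a constant ratio had been ruled out only for restricted formats, such as a single uniform price or sequential posted prices.

We settle the question for known independent distributions, using ideas from a different problem. In \emph{delegated online search}, Braun, Hahn, Hoefer and Schecker~\cite{BHHS22} found a tight ratio of $\Theta(\log\log\alpha/\log\alpha)$ when the utilities of the agent vary by a factor of $\alpha$. Their lower bound rests on a conflict between steeply separated classes of utilities, and their algorithm merges consecutive classes into bins. Both ideas have counterparts for clock auctions, where they lead to the same ratio.

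\subsection{Model}

There are $n$ bidders and a downward-closed family $\F\subseteq 2^{[n]}$ of \emph{feasible sets}, of which $k$ are maximal. W.l.o.g.\ all singletons are feasible. Bidder $i$ has a private value $v_i\ge0$, drawn independently from a known distribution $\D_i$ with finite mean. We write $v(S)=\sum_{i\in S}v_i$. The benchmark is $\opt=\E[\max_{S\in\F}v(S)]$.

In a \emph{clock auction}, all bidders start out \emph{active} at price $0$. In each step, the auction picks an active bidder and raises her price. She stays active if her value is at least the new price, and otherwise she quits irrevocably. Eventually the auction stops and serves a feasible set $S$ of active bidders, who pay their current prices. Equivalently, it removes the other bidders with an infinite price. Every decision may depend on $\F$, the distributions, all earlier responses, and random bits. We place no limit on computation. The auction obtains a \emph{$\rho$-approximation} if $\E[v(S)]\ge\rho\cdot\opt$.

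A clock auction is \emph{one-shot} if it offers each bidder a single price, chosen before any response is seen, and then selects $S$ among those who stayed. Values are \emph{$\alpha$-bounded} if they lie in $\{0\}\cup[1,\alpha]$.

\begin{example}\rm
There are three bidders, and the maximal feasible sets are $\{1,2\}$ and $\{3\}$. Each of $v_1,v_2$ is $1$ or $5$ with equal probability, and $v_3=5$. Then $\opt=6.75$. Serving $\{1,2\}$ without raising any price gives $6$. The best clock auction offers price $5$ to bidder~1. If she stays, it serves $\{1,2\}$, and otherwise it serves $\{3\}$. The expected welfare is $6.5$. The loss occurs for $(v_1,v_2)=(1,5)$, where the optimum needs the bidder that the test has removed. \hfill$\blacklozenge$
\end{example}

\subsection{Contribution}

In Section~\ref{sec:lb} we construct IID instances in which every clock auction obtains only an $O(\log\log n/\log n)$-approximation. The starting point is the lower bound of~\cite{BHHS22}. There, consecutive utility levels differ by a polynomial factor, accepting an option of a high level sacrifices earlier options of lower levels, and the usable options form a staircase. For clock auctions, the search for a high level sacrifices the lower levels. The new difficulty is that the seller decides \emph{which} bidders to sacrifice. We design the constraint such that he cannot know in time which ones he will need. The share of usable bidders then descends in a staircase, and the gain from each level is bounded by the height of its step. The bound extends to randomized auctions without a prior, and to obviously strategyproof mechanisms.

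In Section~\ref{sec:ub} we give a matching one-shot auction, which improves the guarantee of~\cite{FGGS22} for known distributions by a factor of $\Theta(\log\log\log k)$. As in~\cite{BHHS22}, we group $\Theta(\log\alpha)$ classes of values into $O(\log\alpha/\log\log\alpha)$ bins by an argument about probability mass. Their algorithm keeps only the best bin. This does not suffice here, since a single bin is again an instance with a superconstant loss. Instead, we use all bins at once and divide the probability mass of every bidder among them.

In Section~\ref{sec:rev} we transfer both bounds to revenue. One gap remains. For randomized auctions \emph{without} a prior, our impossibility result matches the guarantee of~\cite{FGGS22} only up to a factor of $O(\log\log\log k)$.

\subsection{Related Work}

Milgrom and Segal~\cite{MS20} developed the theory of deferred-acceptance clock auctions. D\"utting, Gkatzelis and Roughgarden~\cite{DGR17} began the study of their approximation ratios and proved an almost logarithmic lower bound for deterministic auctions without a prior. Christodoulou, Gkatzelis and Schoepflin~\cite{CGS22} gave a deterministic $\Omega(1/\log n)$-approximation for all downward-closed constraints. Closest to our paper is the work of Feldman et al.~\cite{FGGS22}. Their $\Omega(1/\log\log k)$-approximations cover known distributions, limited information about them, and randomization without a prior. Our treatment of very small and very large values in Section~\ref{sec:general} follows their approach.

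Li~\cite{Li17} introduced obvious strategyproofness and, for binary allocations, characterized it by personal-clock auctions. Our simulation in Section~\ref{sec:osp} is a finite version of this connection. Ron and Schoepflin~\cite{RS25} study the power of randomization for such mechanisms.

Sequential posted prices are a special case of clock auctions. For downward-closed constraints, they lose a factor of $\Omega(\log n/\log\log n)$ already with binary values~\cite{BIK07,Rub16}. This bound says nothing about general clock auctions, which are optimal for binary values. Our constraint is a tree with the most valuable decisions nearest to the root. In this respect it resembles the big-decisions-first principle of Rubinstein and Singla~\cite{RS26} for online selection.

We use two further known ideas. Lemma~\ref{lem:pools} is the usual probabilistic construction of an averaging sampler~\cite{Zuc97}. Optimizing over a synthetic profile with the right distribution, as in Section~\ref{sec:ub}, is familiar from Bayesian black-box reductions~\cite{HL10}. For delegation itself, see Kleinberg and Kleinberg~\cite{KK18} and, under downward-closed constraints, Abdi et al.~\cite{ABHM26}.

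\section{Impossibility}\label{sec:lb}

\subsection{A Bound for All Clock Auctions}

A hard instance needs many different values, since a uniform price already handles values within a constant factor of each other. Let $L$ be a sufficiently large integer and set
\[
\eps=1/L,\qquad K=L^4,\qquad C=L^2,\qquad Q=KC,\qquad V=K^{L+1},\qquad r_j=V/K^j
\]
for $0\le j\le L+1$. There are $n=VC^L=L^{6L+4}$ bidders. Each bidder independently draws a \emph{level} $\ell_i\in\{0,\dots,L\}$ with $\Pr[\ell_i\ge j]=Q^{-j}$. Her value is $v_i=K^{\ell_i}$.

The constraint is given by a rooted tree in which the root has height $L$ and the leaves have height $0$. Every node $x$ of height $j$ has a \emph{pool} $U_x$ of exactly $VC^j=r_jQ^j$ bidders. The pool of the root is $[n]$. If $j\ge1$, then $x$ has one child $y$ for every set $A\subseteq U_x$ with $|A|\le r_j$. We call $A_y=A$ the \emph{label} of $y$. The pool $U_y$ is a subset of $U_x$ that we fix in Lemma~\ref{lem:pools}. A set is feasible if it is contained in the union of the labels along some path from the root to a leaf.

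Intuitively, a pool at height $j$ contains about $r_j$ bidders of level $j$, who are worth $V$ in total and fit into one label. To find them, an auction must drive out bidders of lower levels. It would like to spare the next pool, but this pool depends on the label it has yet to find.

\begin{theorem}\label{thm:lb}
There are IID instances with at most $n$ bidders in which every randomized clock auction obtains at most an $O(\log\log n/\log n)$-approximation. The same holds with the bound $O(\log\log\log k/\log\log k)$ for at most $k$ maximal sets, and with $O(\log\log\alpha/\log\alpha)$ for $\alpha$-bounded values.
\end{theorem}

We prove the theorem with five lemmas. They use the Chernoff bounds for a sum $X$ of independent random variables in $[0,1]$:
\[
\Pr[X\ge\mu+d]\le e^{-d^2/(2\mu+d)}\ \text{ for }\mu\ge\E[X],\qquad
\Pr[X\le(1-\delta)\E[X]]\le e^{-\delta^2\E[X]/2}.
\]
The number of nodes of height $j$ is $N_j\le(n+1)^{r_{j+1}+\dots+r_L}\le(n+1)^{2r_{j+1}}$. Moreover, $\eps^2r_j=L^2r_{j+1}\ge L^2$ and $\ln(n+1)=O(L\log L)$. Hence, for large $L$,
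\begin{equation}\label{eq:union}
N_j\cdot e^{-\eps^2r_j/25}\le n^{-5}\qquad\text{for all }0\le j\le L.
\end{equation}

\begin{lemma}\label{lem:opt}
For every choice of the pools, $\opt\ge LV/4$.
\end{lemma}

\begin{proof}
A pool at height $j\ge1$ contains, in expectation, at least $r_j(1-1/Q)\ge 3r_j/4$ bidders of level exactly $j$. It contains fewer than $r_j/2$ of them with probability at most $e^{-r_j/24}$. By~\eqref{eq:union}, with probability at least $1/2$ this happens for no pool. In that case, walk down from the root and choose at height $j$ a label of $\lceil r_j/2\rceil$ bidders of level $j$. These $L$ labels are disjoint, and each is worth at least $V/2$.
\end{proof}

Next we put auctions into a normal form. In a \emph{query strategy}, each bidder is either out or active with a \emph{certified level} $c_i$. Initially, all are active with $c_i=0$. A query picks an active bidder with $c_i<L$ and tests whether $\ell_i\ge c_i+1$. If so, $c_i$ increases by one, and otherwise she is out. In the end, the strategy outputs a feasible set of active bidders.

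With its random bits fixed, every clock auction can be simulated by a deterministic query strategy. To determine the response to a price $p$, query the bidder until she is out, or $K^{c_i}\ge p$, or $c_i=L$. Every bidder served by the auction is then active in the simulation. There are at most $T=nL$ queries, and we add idle steps such that time runs over $t=0,\dots,T$. Given the history up to any time, the levels of the active bidders are independent, and
\begin{equation}\label{eq:post}
\Pr[\ell_i\ge c_i+s]=Q^{-s}\qquad\text{for }0\le s\le L-c_i.
\end{equation}

A \emph{state} specifies for each bidder her certified level or that she is out. For a given state, let $\varphi_j(i)=Q^{c_i-j}$ if $i$ is active with $c_i\le j$, and $\varphi_j(i)=0$ otherwise. Thus $\varphi_j(i)\in[0,1]$. The \emph{mass} of a set $U$ up to level $j$ is
\[
M_j(U)=\frac{Q^j}{|U|}\sum_{i\in U}\varphi_j(i).
\]
It measures the share of $U$ that has not been pushed beyond level $j$. We write $M_j^t$ for the mass at time $t$, so $M_j^0(U)=1$. We always have $M_{j-1}(U)\le M_j(U)$. For a node $x$ of height $j$,
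\begin{equation}\label{eq:step}
r_jM_j(U_x)=\sum_{i\in U_x}\varphi_j(i),\qquad
r_j\bigl(M_j(U_x)-M_{j-1}(U_x)\bigr)=|\{i\in U_x\text{ active}: c_i=j\}|,
\end{equation}
where the second identity is for $j\ge1$.

A node $y$ of height $j$ with parent $x$ is \emph{favored} in a state if
\[
M_j(U_x)\le2\qquad\text{and}\qquad M_j(U_y)>M_j(U_x)+\eps.
\]
These are the nodes whose pools have been spared. An auction can spare any pool it likes, but only few at a time.

\begin{lemma}\label{lem:pools}
The pools can be chosen such that, in every state, at most $n$ nodes of each height are favored.
\end{lemma}

\begin{proof}
We choose the pools at random from the root downwards. Split $U_x$ into blocks of size $C$. Independently for each child $y$, form $U_y$ by picking one uniformly random bidder from each block.

Fix a state, a height $j<L$, and all pools at larger heights. Let $y$ have height $j$ and parent $x$. Then $r_jM_j(U_y)$ is a sum of independent random variables in $[0,1]$ with mean $r_jM_j(U_x)$. If $M_j(U_x)>2$, then $y$ is not favored. Otherwise, it is favored with probability at most $e^{-\eps^2r_j/5}$. These events are independent for different $y$. Hence, by~\eqref{eq:union}, at least $n$ of them occur with probability at most $(N_je^{-\eps^2r_j/5})^n\le n^{-5n}$. A union bound over the $(L+2)^n$ states and the $L$ heights proves the lemma.
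\end{proof}

Fix such pools and a deterministic query strategy. We first show that lost mass does not come back.

\begin{lemma}\label{lem:mass}
With probability at least $1-1/(2n)$, for every $j$, every node $x$ of height $j$, and all times $t\le t'$,
\[
M_j^{t'}(U_x)\le2\qquad\text{and}\qquad M_j^{t'}(U_x)\le M_j^t(U_x)+2\eps.
\]
\end{lemma}

\begin{proof}
Fix $x$ and $t$, and consider $Z=\prod_{i\in U_x}(1+\eps\varphi_j(i))$ as a process over time. A query changes at most one factor. If the queried bidder has $c_i<j$, then $\varphi_j(i)$ is multiplied by $Q$ with probability $1/Q$ and drops to $0$ otherwise. If $c_i\ge j$, then $\varphi_j(i)$ is $0$ after the query. Thus $Z$ is a positive supermartingale. By the maximal inequality, with probability at least $1-e^{-\eps^2r_j}$ we have $Z^{t'}\le e^{\eps^2r_j}Z^t$ for all $t'\ge t$.

For $z\in[0,1]$ it holds that $\eps(1-\eps/2)z\le\ln(1+\eps z)\le\eps z$. Taking logarithms and using~\eqref{eq:step} gives
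\[
(1-\eps/2)\,M_j^{t'}(U_x)\le M_j^t(U_x)+\eps.
\]
By~\eqref{eq:union}, this holds for all $x$ and $t\le t'$, except with probability $(L+1)(T+1)n^{-5}\le1/(2n)$. The case $t=0$ yields the first claim. Using it to bound $(\eps/2)M_j^{t'}(U_x)\le\eps$ yields the second.
\end{proof}

The next lemma shows that once a node is favored, the labels on the path to it can gain little. For a node $y$ of height $j-1$, let $D_y=A_y\cup U_y$. A bidder $i\in D_y$ is \emph{hidden for $y$} at time $t$ if she is active and $c_i<j\le\ell_i$ at that time.

\begin{lemma}\label{lem:hidden}
With probability at least $1-1/(2n)$, the following holds for all times $t$, all $1\le j\le L$, and all nodes $y$ of height $j-1$. If $y$ or one of its descendants is favored at time $t$, and $M^t_{j-1}(U_y)\le2$, then at most $\eps r_j$ bidders are hidden for $y$ at time $t$.
\end{lemma}

\begin{proof}
Condition on the history up to time $t$. It determines which nodes satisfy the assumptions, and by Lemma~\ref{lem:pools} there are at most $nL^2$ of them. Fix one such $y$. By~\eqref{eq:post}, the bidders $i\in D_y$ are hidden independently, each with probability $\varphi_{j-1}(i)/Q$. The expected number of hidden bidders is at most
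\[
\frac{|A_y|+r_{j-1}M^t_{j-1}(U_y)}{Q}\le\frac{r_j}{Q}+\frac{2r_j}{C}\le\frac{\eps r_j}{2}.
\]
So their number exceeds $\eps r_j$ with probability at most $e^{-\eps r_j/6}\le n^{-5}$. Summing over $y$ and $t$ gives at most $(T+1)\,nL^2\,n^{-5}\le1/(2n)$.
\end{proof}

\begin{lemma}\label{lem:stairs}
The output $S$ of any query strategy satisfies $\E[v(S)]\le20V$.
\end{lemma}

\begin{proof}
Let $S_j$ be the set of bidders in $S$ whose final certified level is $j$, and let
\[
W=\sum_{j=0}^LK^j|S_j|=V\sum_{j=0}^L\frac{|S_j|}{r_j}.
\]
By~\eqref{eq:post}, given the complete history, a bidder in $S_j$ has expected value at most $K^j\sum_{s\ge0}(K/Q)^s\le2K^j$. Hence $\E[v(S)]\le2\,\E[W]$. We show that $W\le9V$ whenever the events of Lemmas~\ref{lem:mass} and~\ref{lem:hidden} occur. They fail with probability at most $1/n$, and $W\le nV$ always holds. This gives $\E[W]\le10V$, as required.

Suppose both events occur. Let $x_L,\dots,x_0$ be a path from the root to a leaf whose labels cover $S$. For $j\ge1$, let $t_j\le T$ be the largest time such that none of $x_{j-1},\dots,x_0$ is favored at any time $t\le t_j$. This is well defined, since no node is favored at time $0$. With $t_0=T$ we have $t_L\le\dots\le t_1\le t_0$. Define the staircase
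\[
\mu_j=M_j^{t_j}(U_{x_j})\in[0,2].
\]

Fix $j\ge1$ and write $D=D_{x_{j-1}}\subseteq U_{x_j}$. All bidders of $S_j$ are active at time $t_j$, with certified level at most $j$. We split them into three groups.
\begin{enumerate}
\item \emph{Bidders outside $D$.} The labels of $x_{j-1},\dots,x_0$ are subsets of $D$. So these bidders lie in the labels of $x_{L-1},\dots,x_j$, and there are at most $2r_{j+1}\le\eps r_j$ of them.
\item \emph{Bidders in $D$ with $c_i=j$ at time $t_j$.} By~\eqref{eq:step}, there are at most $r_j\bigl(\mu_j-M^{t_j}_{j-1}(U_{x_j})\bigr)$ of them.
\item \emph{Bidders in $D$ with $c_i<j$ at time $t_j$.} They exist only if $t_j<T$. Then $x_{j-1}$ or one of its descendants is favored at time $t_j+1$. Each of these bidders is eventually certified at level $j$. So all of them, except possibly the one queried in step $t_j+1$, are hidden for $x_{j-1}$ at time $t_j+1$. By Lemmas~\ref{lem:mass} and~\ref{lem:hidden}, there are at most $\eps r_j+1\le2\eps r_j$ of them.
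\end{enumerate}
At time $t_j$, the node $x_{j-1}$ is not favored, and $M^{t_j}_{j-1}(U_{x_j})\le\mu_j\le2$. Together with Lemma~\ref{lem:mass} and $t_j\le t_{j-1}$, this gives
\[
M^{t_j}_{j-1}(U_{x_j})\ \ge\ M^{t_j}_{j-1}(U_{x_{j-1}})-\eps\ \ge\ \mu_{j-1}-3\eps.
\]
Adding up the three groups, we obtain
\[
|S_j|/r_j\le\mu_j-\mu_{j-1}+6\eps.
\]
The sum over $j=1,\dots,L$ telescopes to at most $\mu_L+6\le8$. Finally, $|S_0|\le|S|\le2r_1\le r_0$. Thus $W\le9V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
By Lemmas~\ref{lem:opt} and~\ref{lem:stairs}, every clock auction obtains at most an $(80/L)$-approximation. The instance has $L^{6L+4}$ bidders, at most $2^{L^{6L+4}}$ maximal sets, and values in $[1,L^{4L}]$. Choose the largest $L$ that respects the given bound $n$, $k$ or $\alpha$.
\end{proof}

\subsection{Extensions}

The bound carries over to two other classes of mechanisms.

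\subsubsection{Auctions without a Prior}

Suppose a randomized clock auction knows only $\F$ and guarantees expected welfare $\rho\cdot\max_{S\in\F}v(S)$ for every fixed profile $v$. By averaging over $v$, it obtains a $\rho$-approximation in our instances.

\begin{corollary}
No randomized clock auction without a prior guarantees a ratio better than $O(\log\log n/\log n)$, or better than $O(\log\log\log k/\log\log k)$, for all downward-closed constraints.
\end{corollary}

\subsubsection{Obviously Strategyproof Mechanisms}\label{sec:osp}

Let each $\D_i$ have finite support $\Theta_i$, whose elements we call types. We use the standard sequential form of a mechanism~\cite{Li17,Mac20}. It is a finite tree in which each node $h$ carries nonempty sets $\Theta_i(h)$, equal to $\Theta_i$ at the root. At an inner node one bidder $i$ is asked. The children partition $\Theta_i(h)$ and leave the other sets unchanged. Each leaf $z$ specifies a feasible set of winners and payments. We require that losers pay $0$ and that a winner $i$ pays at most $\min\Theta_i(z)$. Utility is the value received minus the payment.

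The mechanism is \emph{obviously strategyproof} (OSP) if the following holds whenever $i$ is asked at $h$ and $\theta\in\Theta_i(h)$. Every leaf $z$ below $h$ with $\theta\in\Theta_i(z)$ is at least as good for type $\theta$ as every leaf below a child of $h$ that does not contain $\theta$. A randomized OSP mechanism is a distribution over such trees.

\begin{lemma}\label{lem:osp}
Suppose $\Pr[v_i=\theta]\le\Pr[v_i>\theta]$ for all $i$ and all types $\theta<\max\Theta_i$. For every OSP mechanism, there is a randomized clock auction with at least half its expected welfare.
\end{lemma}

\begin{proof}
Let $i$ be asked at $h$. Call $\theta\in\Theta_i(h)$ \emph{hopeful} if $i$ wins at some leaf $z$ below $h$ with $\theta\in\Theta_i(z)$. We claim the following. If $\theta_0$ is hopeful and some type $\theta_1>\theta_0$ goes to a different child, then every type $\theta>\theta_0$ in $\Theta_i(h)$ wins at all of its leaves below $h$.

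Indeed, below the child of $\theta_0$ there is a leaf where $i$ wins and pays at most $\theta_0$. By OSP for $\theta_1$, there is such a leaf below the child of $\theta_1$ as well. One of these two children does not contain $\theta$. By OSP, type $\theta$ has utility at least $\theta-\theta_0>0$ at all of its leaves, so it wins there.

The clock auction walks down the tree. Each bidder is \emph{open} or \emph{closed}, and initially all are open. A closed bidder has a fixed \emph{stand-in} type, which answers for her. About an open bidder with price $p_i$, the auction knows exactly that $v_i\ge p_i$, and all types $\theta\ge p_i$ lie in $\Theta_i(h)$. When an open bidder $i$ is asked, let $\theta_0$ be her smallest hopeful type with $\theta_0\ge p_i$, or $\infty$ if there is none. Raise her price through the points of $\Theta_i$, one at a time, up to $\theta_0$.
\begin{enumerate}
\item If she quits, her type is known and is not hopeful. Close her with her true type as the stand-in.
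\item If she stays and all types $\theta\ge\theta_0$ go to the same child, move to this child.
\item Otherwise, close her with a fresh stand-in drawn from $\D_i$ conditioned on being at least $\theta_0$. Her price is never raised again.
\end{enumerate}
At the leaf, serve its winners. They are all active, since a bidder who quits is not hopeful.

Let the stand-in of a bidder who remains open be her true type. Case 3 redraws a value from its conditional distribution given everything observed so far. Hence the profile of stand-ins is distributed as the prior, and the leaf reached is the outcome of the mechanism for this profile. So the expected welfare of the mechanism equals the expected total stand-in value of the winners.

Stand-in and true value differ only for bidders closed in case 3. Condition on the history up to such a step, and let $a=\E[v_i\mid v_i\ge\theta_0]$. Bidder $i$ contributes at most $a$ in expectation to the stand-in value. By the claim, she wins whenever her stand-in exceeds $\theta_0$, which has probability at least $1/2$. Her true value is independent of the rest of the run. Thus she contributes at least $a/2$ to the welfare of the clock auction.
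\end{proof}

\begin{theorem}
The bounds of Theorem~\ref{thm:lb} hold for all randomized OSP mechanisms as defined above.
\end{theorem}

\begin{proof}
Change the values to $v_i=\xi_iK^{\ell_i}$, with $\xi_i$ independent and uniform in $\{1+s/Q:0\le s<Q\}$. This does not decrease $\opt$. A type of level $j<L$ has probability at most $Q^{-j-1}=\Pr[\ell_i>j]$, and all types of level $L$ are equally likely. Hence Lemma~\ref{lem:osp} applies. Once all $\xi_i$ are fixed, a clock auction can again be simulated by a query strategy. Since $\xi_i<2$, Lemma~\ref{lem:stairs} bounds its expected welfare by $40V$. So an OSP mechanism obtains at most $80V\le(320/L)\cdot\opt$.
\end{proof}

\section{A Matching One-Shot Auction}\label{sec:ub}

\subsection{Bounded Values}

We first consider only the values in a window $[\tau,2^m\tau)$, for an integer $m\ge2$. Let $\opt_{\rm mid}$ be the optimal expected welfare when all other values count as $0$. Split the window into \emph{classes} $[w_j,2w_j)$ with $w_j=2^{j-1}\tau$ for $j=1,\dots,m$. Let $q_{ij}$ be the probability that $v_i$ lies in class $j$.

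Algorithm~\ref{alg} imitates a seller who sees all values. It assigns each bidder a random class $j$ and tests her at a price well below $w_j$. If she stays, it treats her as if her value were $w_j$. The test is weak enough that class $j$ is reported about as often as it really occurs. It is also strong enough that a bidder reported in class $j$ is worth at least $\gamma w_j$ on average, where $\gamma=\Omega(\log m/m)$.

\begin{algorithm}[ht]\DontPrintSemicolon
\caption{$\Omega(\log m/m)$-Approximation for $m$ Classes}\label{alg}
\KwIn{Distributions $\D_1,\dots,\D_n$, constraint $\F$, window $[\tau,2^m\tau)$}
Let $\Delta$ be the smallest integer with $(\Delta+1)2^\Delta\ge m$, and set $\gamma=2^{-\Delta}$.\;
\For{each bidder $i$ and class $j$ with $q_{ij}>0$}{
For $\lambda\in[0,1]$, let $P_j(\lambda)$ be a random price that is $0$ with probability $\lambda$ and $\gamma w_j$ otherwise.\;
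Let $\lambda_{ij}$ be the largest $\lambda$ with $\E[v_i\mid v_i\ge P_j(\lambda)]\ge\gamma w_j$.\label{line:lambda}\;
Set $s_{ij}=\Pr[v_i\ge P_j(\lambda_{ij})]$.\;
}
\For{each bidder $i$ independently}{
Assign class $j$ to her with probability $q_{ij}/(2s_{ij})$, and no class with the remaining probability.\label{line:draw}\;
If she has class $j$, offer her a price drawn as $P_j(\lambda_{ij})$.\;
Set $\hat w_i=w_j$ if she has class $j$ and stays, and $\hat w_i=0$ otherwise.\;
}
Serve a feasible set $S\subseteq\{i:\hat w_i>0\}$ maximizing $\hat w(S)$, with a fixed rule for ties.\;
\end{algorithm}

The condition in line~\ref{line:lambda} holds for $\lambda=0$, and its left-hand side is continuous in $\lambda$. Hence $\lambda_{ij}$ exists, and either $\lambda_{ij}=1$ or the condition holds with equality. By the choice of $\Delta\ge1$, we have $4^\Delta\ge m$ and $\Delta2^{\Delta-1}<m$. Therefore
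\begin{equation}\label{eq:gamma}
\gamma>\frac{\Delta}{2m}\ge\frac{\log_2m}{4m}.
\end{equation}

\begin{theorem}\label{thm:alpha}
For $\alpha$-bounded values, there is a deterministic one-shot auction that obtains an $\Omega(\log\log\alpha/\log\alpha)$-approximation.
\end{theorem}

The proof uses two lemmas. The first is the binning argument, which shows that line~\ref{line:draw} is well defined.

\begin{lemma}\label{lem:bins}
For every bidder $i$, we have $\sum_{j:\,q_{ij}>0}q_{ij}/(2s_{ij})\le1$.
\end{lemma}

\begin{proof}
Classes with $\lambda_{ij}=1$ have $s_{ij}=1$ and contribute at most $1/2$ in total. For the others, partition all $m$ classes into at most $2^\Delta=1/\gamma$ \emph{bins} of at most $\Delta+1$ consecutive classes. Let $j$ be a class in bin $B$ with $\lambda_{ij}<1$. Every value in a class of $B$ is at least $\gamma w_j$, so it passes the test for class $j$. Equality in line~\ref{line:lambda} gives
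\[
\gamma w_js_{ij}=\E\bigl[v_i\cdot\one[v_i\ge P_j(\lambda_{ij})]\bigr]\ge\sum_{j'\in B}q_{ij'}w_{j'}.
\]
Thus $q_{ij}/s_{ij}\le\gamma\,q_{ij}w_j/\sum_{j'\in B}q_{ij'}w_{j'}$. Hence these classes contribute at most $\gamma/2$ per bin, and at most $1/2$ in total.
\end{proof}

\begin{lemma}\label{lem:mid}
There is a deterministic one-shot auction with expected welfare at least $(\gamma/4)\cdot\opt_{\rm mid}$.
\end{lemma}

\begin{proof}
In Algorithm~\ref{alg}, the weights $\hat w_i$ are independent and $\Pr[\hat w_i=w_j]=q_{ij}/2$. The same distribution arises from $v$ as follows. Set values outside the window to $0$, round the others down to the nearest $w_j$, and then set each entry to $0$ independently with probability $1/2$. The last two operations each lose at most a factor of $2$ in expectation. Hence $\E[\hat w(S)]\ge\opt_{\rm mid}/4$.

The pairs $(v_i,\hat w_i)$ are independent across bidders. By line~\ref{line:lambda}, $\E[v_i\mid\hat w]=\E[v_i\mid\hat w_i]\ge\gamma\hat w_i$. Since $S$ is a function of $\hat w$ alone, we get $\E[v(S)]\ge\gamma\,\E[\hat w(S)]$. Finally, the assigned classes and the prices are drawn independently of $v$. Fixing their best outcome makes the auction deterministic.
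\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Let $\alpha\ge2$, $\tau=1$ and $m=\lfloor\log_2\alpha\rfloor+1$. Then $\opt_{\rm mid}=\opt$, and the theorem follows from Lemma~\ref{lem:mid} and~\eqref{eq:gamma}.
\end{proof}

\subsection{Arbitrary Values}\label{sec:general}

For arbitrary distributions, only a window of $O(\log\log k)$ classes needs Algorithm~\ref{alg}. Sums of smaller values are concentrated, and larger values are rare.

\begin{theorem}\label{thm:ub}
For every instance, there is a deterministic one-shot auction that obtains an $\Omega(\log\log\log k/\log\log k)$-approximation. In particular, it obtains an $\Omega(\log\log n/\log n)$-approximation.
\end{theorem}

\begin{proof}
We may assume $k\ge2$ and $\opt>0$. Set $\tau=\opt/(2\ln k)$ and $m=\lceil\log_2(4\ln k)\rceil$, so that $H=2^m\tau\ge2\opt$. Define $\opt_{\rm low}$ and $\opt_{\rm high}$ like $\opt_{\rm mid}$, for the values below $\tau$ and the values of at least $H$. Then $\opt\le\opt_{\rm low}+\opt_{\rm mid}+\opt_{\rm high}$. We compare three one-shot auctions.

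The first raises no price and obtains $W_1=\max_{S\in\F}\E[v(S)]$. Let $y_i=v_i\one[v_i<\tau]$. Since $e^z\le1+2z$ on $[0,1]$, independence gives $\E[e^{y(S)/\tau}]\le e^{2W_1/\tau}$ for every $S\in\F$. By Jensen's inequality and a sum over the maximal sets, $e^{\opt_{\rm low}/\tau}\le k\,e^{2W_1/\tau}$. Thus $\opt_{\rm low}\le\opt/2+2W_1$.

The second offers price $H$ to everyone and serves the bidder of smallest index who stays, if any. By Markov's inequality, nobody stays with probability at least $1/2$. So, by independence, its expected welfare is
\[
W_2\ge\frac12\sum_i\E\bigl[v_i\one[v_i\ge H]\bigr]\ge\frac12\opt_{\rm high}.
\]

The third is the auction of Lemma~\ref{lem:mid}, with expected welfare $W_3\ge(\gamma/4)\opt_{\rm mid}$. Altogether, $\opt/2\le2W_1+2W_2+4W_3/\gamma$. The best of the three auctions therefore obtains at least $(\gamma/16)\cdot\opt$. Now apply~\eqref{eq:gamma} with $m=\log_2\log_2k+O(1)$. The second claim follows from $k\le2^n$.
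\end{proof}

By Theorem~\ref{thm:lb}, the ratios in Theorems~\ref{thm:alpha} and~\ref{thm:ub} are optimal up to constant factors. In the worst case, adaptivity and randomization improve on a single round of prices by only a constant factor.

\section{Revenue}\label{sec:rev}

Suppose all distributions have finite support. We now compare the expected payments in a clock auction with the optimal expected revenue of a truthful, individually rational mechanism. Let $\psi_i\ge0$ be the positive part of the ironed virtual value of bidder $i$, a nondecreasing function on the support of $\D_i$. We use two facts from Myerson's theory~\cite{Mye81}; see~\cite{Elk07} for finite supports.
\begin{enumerate}
\item[(a)] The optimal revenue is $\E[\max_{S\in\F}\sum_{i\in S}\psi_i(v_i)]$.
\item[(b)] If $z>0$ and $p$ is the smallest support point with $\psi_i(p)\ge z$, then $\E[\psi_i(v_i)\mid v_i\ge p]=p$.
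\end{enumerate}

\begin{theorem}
For independent values with finite supports, the best ratio that clock auctions guarantee for revenue is $\Theta(\log\log n/\log n)$ in terms of $n$, and $\Theta(\log\log\log k/\log\log k)$ in terms of $k$.
\end{theorem}

\begin{proof}
In the instance of Section~\ref{sec:lb}, the virtual value of level $j<L$ is
\[
\frac{K^jQ^{-j}-K^{j+1}Q^{-j-1}}{Q^{-j}-Q^{-j-1}}=K^j\cdot\frac{1-1/C}{1-1/Q}\ge\frac{K^j}{2},
\]
and that of level $L$ is $K^L$. These numbers increase with $j$, so no ironing is needed. By (a), the optimal revenue is at least $\opt/2$. The revenue of a clock auction never exceeds its welfare, so the bounds of Theorem~\ref{thm:lb} carry over.

Conversely, apply Theorem~\ref{thm:ub} to the values $\psi_i(v_i)$. This gives a deterministic one-shot auction with prices $z_i$. Offer bidder $i$ the smallest support point $p_i$ with $\psi_i(p_i)\ge z_i$ and $\psi_i(p_i)>0$, or $\infty$ if there is none. Compute the set that the auction with prices $z_i$ would serve, counting every bidder with $z_i=0$ as having stayed. Serve those of its members who actually stayed. This removes only bidders with $\psi_i(v_i)=0$, so the total $\psi$-value is unchanged. The served set depends only on who stayed. Hence, by (b), the expected revenue equals the expected total $\psi$-value, and the claim follows from (a).
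\end{proof}

\end{document}
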